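\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corr}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\G}{\mathcal G}
\newcommand{\calH}{\mathcal H}
\newcommand{\K}{\mathcal K}
\newcommand{\inv}{^{-1}}
\newcommand{\reg}{^{\mathrm{reg}}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\inter}{\operatorname{int}}
\newcommand{\ip}[1]{\langle #1\rangle}

\title{Existence and classification of universal modules\\ for proper actions of groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

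\begin{abstract}
Universal modules take the place of ample modules in the theory of Roe algebras for proper groupoid actions. Mao constructed them for certain cocompact simplicial complexes over \'etale groupoids. We prove that they exist for every $\sigma$-compact proper space over a second countable locally compact Hausdorff groupoid with Haar system, with any separable coefficient algebra. None of the three countability assumptions can be dropped. Universal modules are unique up to a properly supported equivariant unitary, so the Roe algebra itself is an invariant of the action. For \'etale groupoids and second countable spaces, we classify all stable geometric modules by a spectrum and determine which spectra occur. This gives an intrinsic criterion for ampleness and answers a question of Mao in the negative. An example shows that classification by fibers fails for general groupoids with Haar system.
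\end{abstract}

\tableofcontents

\section{Introduction}

Mao \cite{Mao1,Mao2} has extended Roe algebras and coarse index maps to proper actions of \'etale groupoids. The subject of this paper is the class of modules on which these algebras are built. We ask when a universal module exists, how modules can be compared, and how a universal one can be recognized. Each question is discussed below, starting from its classical form.

Throughout, $\G$ is a second countable locally compact Hausdorff groupoid with a Haar system and unit space $X$, $A$ is a separable $\G$-$C^*$-algebra, and $Z$ is a $\sigma$-compact locally compact Hausdorff proper $\G$-space. The anchor map $\rho:Z\to X$ need not be open or surjective.

\subsection*{Existence of universal modules}

\subsubsection*{Non-equivariant case}
A proper metric space has an ample module. Every other module embeds in it by isometries of arbitrarily small propagation, and any two ample modules have isomorphic Roe algebras; see \cite{HR,WY}. The proofs cut the space into small Borel pieces. On a Hilbert $C^*$-module, Borel functions do not act.

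\subsubsection*{Groupoid-equivariant case}
Following \cite{Mao1}, a $Z,\G,A$-module, or simply a \emph{module}, is a countably generated $\G$-Hilbert $A$-module $E$ with a non-degenerate, $C_0(X)$-linear, equivariant representation of $C_0(Z)$. It is \emph{stable} if it is isomorphic to $E^\infty=E\otimes\ell^2(\mathbb N)$. One writes $E'\preceq E$ if there is a properly supported equivariant isometry $E'\to E$, possibly without adjoint. A stable module $E$ is \emph{universal} if $E'\preceq E$ for every module $E'$.

We also use the analog of small propagation. A \emph{control set} is a $\G$-invariant open neighborhood of the diagonal in $Z\times_XZ$. We write $E'\lesssim E$ if every control set contains the support of an equivariant isometry $E'\to E$. We write $E'\approx E$ if the same holds with unitaries. A stable module $E$ is called \emph{ample} if $E'\lesssim E$ for every $E'$. Ample modules are universal.

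By \cite[Theorem 1.4]{Mao1}, a universal module exists when $\G$ is \'etale and $Z$ is the realization of a second countable proper cocompact $\G$-simplicial complex satisfying two hypotheses $(H_1)$ and $(H_2)$. The module constructed there depends on a control set fixed in advance, and the isometries are not known to be adjointable. For groups acting on Hilbert spaces, existence is due to Willett and Yu \cite[Section 4.5]{WY} in the discrete case and to Nishikawa \cite{Nis} in the locally compact case. Benameur and Roy \cite{BR} prove a controlled absorption theorem for fiberwise ample representations over a product $X\times Y$, where a discrete group acts on a finite-dimensional compact space $X$ and properly on $Y$. Our first theorem uses only the standing assumptions.

\begin{thm}\label{main existence}
\begin{enumerate}
\item There is a universal $Z,\G,A$-module $E$. Given a control set $U$, it can be chosen so that every module $E'$ admits an equivariant unitary $E'\oplus E\to E$ supported in $U$.
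\item If $Z$ is second countable, one module $E$ has this property for all $U$. In particular, an ample module exists.
\item Any two universal modules are related by a properly supported equivariant unitary, and their Roe algebras are isomorphic. Any two ample modules $E,E'$ satisfy $E\approx E'$.
\end{enumerate}
\end{thm}

For \'etale $\G$, the group $KC_*(Z;\G,A)$ is defined in \cite{Mao1} as a limit over all modules. By \cite[Theorem 1.3]{Mao1} and theorem \ref{main existence}, it is the K-theory of a single $C^*$-algebra, well defined up to isomorphism. Existence fails if any one of the countability assumptions on $Z$, $A$ and $\G$ is removed (examples \ref{ex space} and \ref{ex other}).

\subsection*{Classification of stable modules}

\subsubsection*{Non-equivariant case}
A form of the Weyl--von Neumann theorem says that a representation of $C_0(Z)$ of infinite multiplicity is determined by its support, up to unitaries of arbitrarily small propagation. Every closed set is a support.

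\subsubsection*{Groupoid-equivariant case}
Let $\G$ be \'etale. The stabilizer $\G(z)$ of a point $z\in Z$ is then finite. Let $\widehat Z$ be the set of pairs $(z,\sigma)$, where $\sigma$ is the class of an irreducible representation of $A_{\rho(z)}\rtimes\G(z)$ on a Hilbert space $H_\sigma$. We define the \emph{spectrum} $\Sp(E)$ of a module as the set of $(z,\sigma)\in\widehat Z$ such that
\begin{equation}\label{eq spectrum}
\big(\overline{C_0(W)E_{\rho(z)}}\otimes_\sigma H_\sigma\big)^{\G(z)}\neq0
\end{equation}
for every $\G(z)$-invariant open neighborhood $W$ of $z$ in the fiber $Z_{\rho(z)}$. A subset of $\widehat Z$ is \emph{admissible} if it is invariant, lower semicontinuous and fiberwise closed, in the sense of definition \ref{defn admissible}. These conditions do not refer to modules.

\begin{thm}\label{main classification}
Let $\G$ be \'etale and $Z$ be second countable.
\begin{enumerate}
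\item If $E$ is stable and $E'$ is any module, then
\[\Sp(E')\subseteq\Sp(E)\iff E'\lesssim E\iff E'\oplus E\approx E.\]
\item The spectrum is a bijection from the $\approx$-classes of stable modules onto the admissible subsets of $\widehat Z$.
\end{enumerate}
\end{thm}

The spectrum sees only the individual fibers of $E$, with the actions of the isotropy groups. So two stable modules with isomorphic fibers are equivalent, even if the isomorphisms are chosen with no regard to continuity. This is false for general groupoids with Haar system (example \ref{ex nonetale}).

\subsection*{Description of universal modules}

\subsubsection*{Non-equivariant case}
A module of infinite multiplicity over a proper metric space is ample exactly when its support is the whole space. It receives a finite propagation isometry from every module exactly when its support is coarsely dense.

\subsubsection*{Groupoid-equivariant case}
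Here $C_0(X)$-linearity may prevent a module from having full support. Each $\sigma$ in the spectrum $\widehat A$ of $A$ lies over a point $x(\sigma)\in X$. A \emph{field} is a family $\Phi$ of closed, possibly empty, sets $\Phi(\sigma)\subseteq Z_{x(\sigma)}$ such that $\{\sigma:\Phi(\sigma)\cap W\ne\emptyset\}$ is open in $\widehat A$ for every open $W\subseteq Z$. The pointwise closure of a union of fields is a field, so there is a largest field $\Phi_{\max}$. If $\rho$ is open, then $\Phi_{\max}(\sigma)=Z_{x(\sigma)}$.

A module $E$ gives a $\G$-invariant field $\Phi_E$, where $\Phi_E(\sigma)$ is the support of the representation of $C_0(Z)$ on $E\otimes_\sigma H_\sigma$. We call modules of the form $E\reg=L^2(\G,E)^\infty$ \emph{regular}. A \emph{proper relation} is a closed invariant subset of $Z\times_XZ$ on which both projections are proper.

\begin{thm}\label{main description}
Let $Z$ be second countable.
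\begin{enumerate}
\item The map $E\reg\mapsto\Phi_E$ is a bijection from the $\approx$-classes of regular modules onto the invariant fields.
\item The module $E\reg$ is ample if and only if $\Phi_E=\Phi_{\max}$. It is universal if and only if there is a proper relation $R$ with $\Phi_{\max}(\sigma)\subseteq R\circ\Phi_E(\sigma)$ for all $\sigma\in\widehat A$.
\item Let $\G$ be \'etale. A stable module is ample if and only if its spectrum is
\[\{(z,\sigma)\in\widehat Z: z\in\Phi_{\max}(\sigma_0)\text{ for some irreducible summand }\sigma_0\text{ of }\sigma|_A\}.\]
If $\rho$ is open, this set is all of $\widehat Z$.
\end{enumerate}
\end{thm}

We do not give a geometric criterion for universality, as opposed to ampleness, of a stable module that is not regular.

The approach of \cite{Mao1} leads to its Question 1: for a continuous map $\rho:Y\to X$, does $C_0(Y)$ always have a non-degenerate $C_0(X)$-linear representation on $\ell^2(\mathbb N)\otimes C_0(\inter\overline{\rho(Y)})$? We determine when such representations exist.

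\begin{corr}\label{main question}
Let $\rho:Y\to X$ be a continuous map of second countable locally compact Hausdorff spaces, and let $O\subseteq X$ be open. Then $C_0(Y)$ has a non-degenerate $C_0(X)$-linear representation on $\ell^2(\mathbb N)\otimes C_0(O)$ if and only if there is a subset $S\subseteq Y$ such that $\rho|_S:S\to X$ is an open map with image $O$. In particular, the answer to \cite[Question 1]{Mao1} is negative.
\end{corr}

So the local models used in \cite{Mao1} are not available for general spaces. We avoid them by choosing a module whose local coefficient ideals are as large as possible.

Several ingredients come from earlier work. The idea of comparing modules on the members of a cover by the stabilization theorem is that of \cite[Theorem 1.5]{Mao1}. Averaging into $L^2(\G,E)$ is the standard proof of equivariant stabilization \cite{MP,TXL,Pat}, and regular modules of this kind are used in \cite{BR,Nis}. The nested covers in section \ref{sec realization} are a classical device of selection theory \cite{Mic}. For a groupoid consisting of units, our realization of fields is a Hilbert module form of the link between averaging operators and lower semicontinuous sections studied by Ditor \cite{Dit}. It is also close to the construction of completely positive maps with prescribed action on ideals in \cite{HK,Gabe}.

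Section \ref{sec prelim} collects facts about supports, cutoff functions and finite group actions. Theorem \ref{main existence} is proved in section \ref{sec existence} and theorem \ref{main classification} in section \ref{sec classification}. Section \ref{sec description} contains the remaining proofs and the counterexamples.

\section{Preliminaries}\label{sec prelim}

\subsection{Geometric modules and supports}

For groupoid actions on $C^*$-algebras and Hilbert modules we refer to \cite{LG} and \cite[Section 2]{Mao1}. We regard elements of a module $E$ as continuous sections of the bundle $(E_x)_{x\in X}$, and write $f\xi$ and $\gamma\xi$ for the actions of $f\in C_b(Z)$ and $\gamma\in\G$. Put
\[E_c=C_c(Z)E,\qquad E_{[W]}=\overline{C_0(W)E}\quad(W\subseteq Z\text{ open}).\]
Since $A$ is separable, so are $E$ and all its closed submodules.

An \emph{operator} is a bounded $A$-linear map, and an \emph{isometry} is an operator preserving inner products. For an operator $T$ we put $\gamma(T)=\gamma T_{s(\gamma)}\gamma\inv$, an operator between the fibers at $r(\gamma)$. For $f\in C_0(Z)$, $\gamma(f)$ is the function $z\mapsto f(\gamma\inv z)$ on $Z_{r(\gamma)}$.

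Two elementary facts will be used repeatedly. First, an operator $T:E'\to E$ is adjointable as soon as $T^*\eta$ exists for a dense set of $\eta\in E$, since then $\|T^*\eta\|\le\|T\|\|\eta\|$. In particular, an operator $E'\to E^\infty$ with adjointable components is adjointable. Second, for closed submodules $M'\subseteq E'$ and $M\subseteq E$, there is an isometric embedding $\K(M',M)\subseteq\K(E',E)$ sending the rank one operator $\theta_{\xi,\eta}$ to $\theta_{\xi,\eta}$.

\begin{defn}
The \emph{support} $\supp T$ of an operator $T:E'\to E$ is the set of $(z,z')\in Z\times_XZ$ such that $gTf\ne0$ whenever $f,g\in C_0(Z)$, $g(z)\ne0$ and $f(z')\neq0$. It is closed. We call $T$ \emph{properly supported} if both projections $\supp T\to Z$ are proper.
\end{defn}

For $R\subseteq Z\times_XZ$ and $W\subseteq Z$, we write $R\circ W=\{z:(z,z')\in R\text{ for some }z'\in W\}$. Composites and inverses of relations have their usual meaning. Proper relations are closed under composites, inverses and finite unions.

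\begin{lem}\label{supports}
Let $T:E'\to E$ be an operator and $f,g\in C_c(Z)$.
\begin{enumerate}
\item If $\supp g\times\supp f$ misses $\supp T$, then $gTf=0$.
\item If $T$ is equivariant, then $\supp T$ is invariant.
\item If $V,W$ are open and $\supp T\circ W\subseteq V$, then $TE'_{[W]}\subseteq E_{[V]}$.
\item If $T$ is properly supported, then $Tf=hTf$ for every $h\in C_c(Z)$ equal to $1$ near $\supp T\circ\supp f$, and $gT=gTh$ for every $h\in C_c(Z)$ equal to $1$ near $(\supp T)\inv\circ\supp g$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Every point of $Z\times Z$ outside $\supp T$ has a neighborhood $V\times W$ with $C_0(V)TC_0(W)=0$. For points outside $Z\times_XZ$ this follows from $C_0(X)$-linearity. Now use partitions of unity.

(2) Applying (1) in each fiber shows that $\supp T$ is the closure of $\bigcup_x\supp T_x$. This union is invariant. So is its closure, because $r$ and $s$ are open.

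(3) Let $f\in C_c(W)$. The set $C=\supp T\circ\supp f$ is closed and contained in $V$. Any $h\in C_c(Z)$ is the sum of an element of $C_c(V)$ and an element of $C_c(Z\setminus C)$. So $hTf\xi\in E_{[V]}$ by (1). Let $h$ run through an approximate unit.

(4) By (1), $e(1-h)Tf=0$ in the first case and $gT(1-h)e=0$ in the second, for all $e\in C_c(Z)$.
\end{proof}

As in \cite[Section 3.4]{Mao1}, it follows that $\supp(ST)\subseteq\supp S\circ\supp T$ for properly supported $S,T$, and that $\supp T^*=(\supp T)\inv$. The support of a sum, or of a matrix of operators, lies in the closure of the union of the supports of the terms.

The \emph{Roe algebra} $C^*_\G(E)$ is the closure of the algebra of equivariant operators $T$ such that $fT$ and $Tf$ are compact for all $f\in C_0(Z)$, and $\supp T\subseteq\G K$ for some compact $K\subseteq Z\times_XZ$.

\subsection{Cutoff families and control sets}

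Let $(\lambda^x)$ be the Haar system, with $\supp\lambda^x=\G^x=r\inv(x)$. Properness means that $\{\gamma:\gamma K\cap K'\neq\emptyset\}$ is compact for all compact $K,K'\subseteq Z$. The orbit map $q:Z\to Z/\G$ is open, and $Z/\G$ is locally compact Hausdorff.

\begin{defn}
A countable family $(K_i)$ of compact subsets of $Z$ is \emph{sparse} if each compact subset of $Z$ meets only finitely many $\G K_i$. A \emph{cutoff family} is a countable family $(c_i)$ in $C_c(Z)_+$ with sparse supports such that the invariant functions
\[\phi_i(z)=\int c_i(\gamma\inv z)^2\,d\lambda^{\rho(z)}(\gamma)\]
have sum $1$.
\end{defn}

\begin{lem}\label{covers}
\begin{enumerate}
\item Every open cover of $Z$ has a subordinate cutoff family.
\item Every sparse family has a sparse family of compact neighborhoods.
\item If $(L_i)$ and $(K_i)$ are sparse, then $\bigcup_i\G(L_i\times_XK_i)$ is a proper relation.
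\item If $K$ is a compact subset of an open set $W$, there is a control set $U$ with $U\circ K\subseteq W$.
\item For each control set $U$ there is a symmetric control set $U'$, contained in a proper relation, with $U'\circ U'\subseteq U$.
\end{enumerate}
\end{lem}
\begin{proof}
Exhaust $Z/\G$ by compact sets $Q_n\subseteq\inter Q_{n+1}$, with $Q_n=\emptyset$ for $n\le0$.

(1) Cover $Q_n\setminus\inter Q_{n-1}$ by finitely many sets $q(\{h>0\})$, where $h\in C_c(Z)_+$ is supported in a member of the cover and off $q\inv(Q_{n-2})$. Let $(h_i)$ be all the functions so chosen. Their supports are sparse. The function $m(z)=\sum_i\int h_i(\gamma\inv z)^2d\lambda^{\rho(z)}(\gamma)$ is continuous, invariant and strictly positive. Put $c_i=h_i/\sqrt m$.

(2) Index the family by integers $i\geq1$. Choose a compact neighborhood of $K_i$ that misses each $q\inv(Q_n)$, $n\le i$, missed by $K_i$.

(3) If $C\subseteq Z$ is closed and $K$ is compact, then $\G(C\times_XK)$ is closed. Indeed, if a net $\gamma_\nu(z_\nu,z'_\nu)$ with $(z_\nu,z'_\nu)\in C\times_XK$ converges, then by properness a subnet of $(\gamma_\nu)$ converges, and along it $(z_\nu,z_\nu')$ converges too. Properness also shows that both projections are proper on $\G(L_i\times_XK_i)$. Only finitely many of these sets meet the preimage of a given compact set under either projection.

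(4) Take the complement of $\G((Z\setminus W)\times_XK)$.

(5) By (1) and (2) there are sparse families with $K_i\subseteq\inter L_i$, $\bigcup_i\G K_i=Z$ and $L_i\times_XL_i\subseteq U$. The set $N=\bigcup_i\G((Z\setminus\inter L_i)\times_XK_i)$ is closed, invariant and disjoint from the diagonal. Let $U'$ be the complement of $N\cup N\inv$. Given $(z,z'),(z',z'')\in U'$, translate so that $z'\in K_i$ for some $i$. Then $z,z''\in L_i$. Hence $U'\subseteq U'\circ U'\subseteq\bigcup_i\G(L_i\times_XL_i)\subseteq U$.
\end{proof}

\subsection{Hilbert modules with an action of a finite group}

Let a finite group $F$ act on a separable $C^*$-algebra $D$, and let $M$ be a separable $F$-Hilbert $D$-module. For a representation $\tau$ of $D\rtimes F$, the group acts diagonally on the Hilbert space $M\otimes_\tau H_\tau$, the tensor product being taken over $D$. Put
\[O_F(M)=\{\tau\in\widehat{D\rtimes F}:(M\otimes_\tau H_\tau)^F\ne0\}.\]
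We omit $F$ when it is trivial. The following lemma is standard.

\begin{lem}\label{finite groups}
\begin{enumerate}
\item The map $M\mapsto O_F(M)$ is a bijection from the isomorphism classes of stable separable $F$-Hilbert $D$-modules onto the open subsets of $\widehat{D\rtimes F}$.
\item If $M',M$ are separable and $O_F(M')\subseteq O_F(M)$, there are $F$-equivariant $k_n\in\K(M',M)$ with $\sum_n\ip{k_n\xi,k_n\xi}=\ip{\xi,\xi}$ in norm for every $\xi\in M'$.
\end{enumerate}
\end{lem}
\begin{proof}
We use the Green--Julg correspondence \cite{Julg}. The formulas
\[\xi\cdot(du_g)=g\inv(\xi d),\qquad(\xi|\eta)=\sum_{g\in F}\ip{\xi,g\eta}u_g\]
make $M$ a Hilbert $D\rtimes F$-module. Every Hilbert $D\rtimes F$-module arises in this way, with $\ip{\xi,\eta}$ the coefficient of $u_e$ in $(\xi|\eta)$. The rank one operators for the new structure are the sums $\sum_g\theta_{g\xi,g\eta}$, so its compact operators are the equivariant compact operators. If $P$ is the projection onto the fixed vectors, then $\ip{h,\tau((\xi|\xi))h}=|F|\,\|P(\xi\otimes h)\|^2$. Thus $O_F(M)$ is the spectrum of the closed ideal $J$ spanned by $(M|M)$.

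A full countably generated Hilbert module $M$ over a $\sigma$-unital algebra $J$ satisfies $M^\infty\cong J^\infty$ (\cite{MP}; \cite[Proposition 7.4]{Lance}). This proves (1). In (2), $M'$ is a Hilbert $J$-module, and Kasparov's stabilization theorem \cite[Theorem 6.2]{Lance} gives $M'\oplus J^\infty\cong J^\infty\cong M^\infty$. Let $t_m:M'\to M$ be the components of the resulting adjointable isometry. Take an increasing approximate unit $(e_l)_{l\geq1}$ of $\K(M')^F$ and put $e_0=0$. Let $(k_n)$ enumerate the operators $t_m(e_l-e_{l-1})^{1/2}$. The order of summation is irrelevant, since all terms are positive.
\end{proof}

Let $\tau\in\widehat{D\rtimes F}$ and let $L$ be a subgroup of $F$. Then \emph{the restriction of $\tau$ to $D\rtimes L$ is a finite direct sum of irreducible representations}. Indeed, for a nonzero projection $p\in\tau(D)'$, the sum of its $F$-conjugates is a scalar which is at least $1$. So $\tau(D)'$ contains at most $|F|$ mutually orthogonal nonzero projections. We write $\sigma\le\tau$ if $\sigma\in\widehat{D\rtimes L}$ is one of the summands.

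For an $L$-Hilbert $D$-module $N$, the induced module $\Ind_L^FN$ is the orthogonal sum of translates $gN$, $gL\in F/L$. We have $(\Ind_L^FN\otimes_\tau H_\tau)^F\cong(N\otimes_\tau H_\tau)^L$, and therefore
\begin{equation}\label{eq induction}
O_F(\Ind_L^FN)=\{\tau:\sigma\le\tau\text{ for some }\sigma\in O_L(N)\}.
\end{equation}

\section{Construction of universal modules}\label{sec existence}

\subsection{A decomposition into adjointable operators}

For a module $E$, let $L^2(\G,E)$ be the completion of $\Gamma_c(\G,r^*E)$, with
\[\ip{\xi,\eta}(x)=\int\ip{\xi(\gamma),\eta(\gamma)}\,d\lambda^x(\gamma),\qquad(\delta\xi)(\gamma)=\delta\,\xi(\delta\inv\gamma),\]
and with the pointwise actions of $A$ and $C_0(Z)$. It is separable because $\G$ is second countable, so it is a module. Its fiber at $x$ is $L^2(\G^x)\otimes E_x$. Hence $E\reg=L^2(\G,E)^\infty$ satisfies $\Phi_{E\reg}=\Phi_E$. For open $W\subseteq Z$ we have
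\begin{equation}\label{eq field}
O(E_{[W]})=\{\sigma\in\widehat A:\Phi_E(\sigma)\cap W\neq\emptyset\}.
\end{equation}
In particular $\Phi_E$ is a field.

\begin{prop}\label{decomposition}
Let $E',E$ be modules, $(c_i)$ be a cutoff family and $W_i=\{c_i>0\}$. Let $V_i$ be open sets whose closures form a sparse family, and assume that $O(E'_{[W_i]})\subseteq O(E_{[V_i]})$ for all $i$. Then there is an adjointable equivariant isometry $E'\to E\reg$ supported in the proper relation $\bigcup_i\G(\overline{V_i}\times_X\overline{W_i})$. For each of its components $a:E'\to L^2(\G,E)$ and each $f\in C_c(Z)$, the operator $af$ is compact.
\end{prop}
\begin{proof}
Take $k_{i,n}\in\K(E'_{[W_i]},E_{[V_i]})\subseteq\K(E',E)$ as in lemma \ref{finite groups}(2). Since $c_iE'\subseteq E'_{[W_i]}$, the column $v_i=(k_{i,n}c_i)_n$ is an adjointable operator $E'\to E^\infty$ with $v_i^*v_i=c_i^2$. For $\xi\in E'_c$ put
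\[(a_i\xi)(\gamma)=\gamma(v_i)\,\xi(r(\gamma)).\]
This is a continuous section of $r^*E^\infty$. If $\xi=f\xi_0$ with $f\in C_c(Z)$, it vanishes unless $\gamma\overline{W_i}$ meets $\supp f$, so it has compact support. Moreover,
\[\ip{a_i\xi,a_i\xi}(x)=\int\ip{\xi(x),\gamma(c_i^2)\xi(x)}\,d\lambda^x(\gamma)=\ip{\xi,\phi_i\xi}(x).\]
So $a_i$ extends to an operator $E'\to L^2(\G,E^\infty)=E\reg$, which is equivariant by its formula. It is adjointable, since for compactly supported sections $\eta$ the adjoint is given by
\[(a_i^*\eta)(x)=\int\gamma(v_i^*)\eta(\gamma)\,d\lambda^x(\gamma).\]
The sum $\sum_i\phi_i=1$ is locally finite. Hence the column $(a_i)_i$ is an adjointable equivariant isometry $E'\to(E\reg)^\infty\cong E\reg$.

For $f,g\in C_c(Z)$ we have $g\,\gamma(v_i)f=0$ unless $\supp g$ meets $\gamma V_i$ and $\supp f$ meets $\gamma W_i$. This gives the bound on the support. Finally, let $a$ be the $n$-th component of $a_i$. The fiber of $(af)^*(af)$ at $x$ is
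\[\int\bar f\,\gamma(c_ik_{i,n}^*k_{i,n}c_i)\,f\,d\lambda^x(\gamma).\]
The integrand is a compactly supported continuous section of $r^*\K(E')$. So $(af)^*(af)$ is compact, and then so is $af$.
\end{proof}

\begin{corr}\label{regular comparison}
Let $E',E$ be modules.
\begin{enumerate}
\item $E'\lesssim E\reg$ if and only if $\Phi_{E'}(\sigma)\subseteq\Phi_E(\sigma)$ for all $\sigma\in\widehat A$.
\item $E'\preceq E\reg$ if and only if there is a proper relation $R$ with $\Phi_{E'}(\sigma)\subseteq R\inv\circ\Phi_E(\sigma)$ for all $\sigma\in\widehat A$.
\end{enumerate}
In both cases the isometries can be chosen adjointable.
\end{corr}
\begin{proof}
(1) Assume the inclusions and let $U$ be a control set. Choose a cutoff family with $\supp c_i\times_X\supp c_i\subseteq U$. By \eqref{eq field}, proposition \ref{decomposition} applies with $V_i=W_i$. Conversely, assume $E'\lesssim E\reg$. Let $z\in\Phi_{E'}(\sigma)$, and let $W',W$ be open neighborhoods of $z$ with $\overline{W'}\subseteq W$ compact. By lemmas \ref{covers}(4) and \ref{supports}(3), some isometry maps $E'_{[W']}$ into $(E\reg)_{[W]}$. So $\Phi_E(\sigma)$ meets $W$. As $W$ is arbitrary, $z\in\Phi_E(\sigma)$.

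(2) Given $R$, take any cutoff family. The compact sets $R\circ\overline{W_i}$ form a sparse family, since a compact set $K$ meets $\G(R\circ\overline{W_i})$ only if $R\inv\circ K$ meets $\G\overline{W_i}$. Choose open sets $V_i\supseteq R\circ\overline{W_i}$ with sparse closures. If $\Phi_{E'}(\sigma)$ meets $W_i$, then $\Phi_E(\sigma)$ meets $V_i$. So proposition \ref{decomposition} applies.

Conversely, let $R$ be the support of a properly supported equivariant isometry $E'\to E\reg$. It is a proper relation. The sets $V=Z\setminus\Phi_E(\sigma)$ and $W=Z\setminus(R\inv\circ\Phi_E(\sigma))$ are open, and $R\circ W\subseteq V$. By lemma \ref{supports}(3), $O(E'_{[W]})\subseteq O(E_{[V]})$. The latter set does not contain $\sigma$, so $\Phi_{E'}(\sigma)$ misses $W$.
\end{proof}

\subsection{From isometries to unitaries}

\begin{lem}\label{swindle}
Let $E$ be stable and $T:E'\to E$ be an adjointable equivariant isometry supported in a proper relation $R$. Then there is an equivariant unitary $E'\oplus E\to E$ supported in $\Delta_Z\cup R\cup(R\circ R\inv)$, where $\Delta_Z$ is the diagonal.
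\end{lem}
\begin{proof}
Put $P=TT^*$. The map
\[E'\oplus E^\infty\to E^\infty,\qquad(\xi,\eta_1,\eta_2,\dots)\mapsto\big(T\xi+(1-P)\eta_1,\ P\eta_1+(1-P)\eta_2,\ \dots\big)\]
is an equivariant unitary, and its matrix entries are supported in the stated closed set. An isomorphism $E^\infty\cong E$ commutes with $C_0(Z)$, so it does not change supports.
\end{proof}

The next lemma allows us to get rid of non-adjointable isometries. It rests on the observation of \cite[Theorem 1.1]{Mao1} that local compactness and proper support force adjointability.

\begin{lem}\label{adjointable}
Let $E$ be stable and $T:L^2(\G,E')\to E$ be an equivariant isometry supported in a proper relation $R$. For every control set $U$ there is an adjointable, properly supported, equivariant isometry $E'\to E$ supported in $R\circ U$.
\end{lem}
\begin{proof}
Apply proposition \ref{decomposition} to the pair $E',E'$, with $V_i=W_i$ and $\overline{W_i}\times_X\overline{W_i}\subseteq U$. We get an isometry with components $a_n:E'\to L^2(\G,E')$, supported in a proper relation $R'\subseteq U$. The column $(Ta_n)_n$ is an equivariant isometry $E'\to E^\infty\cong E$ supported in $R\circ R'$.

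It remains to see that each $Ta_n$ is adjointable. Let $g\in C_c(Z)$. By lemma \ref{supports}(4), $gTa_n=gTa_nf$ for some $f\in C_c(Z)$. This operator is compact, because $a_nf$ is compact and $T\theta_{\xi,\eta}=\theta_{T\xi,\eta}$. Hence $gTa_n$ is adjointable, and $(Ta_n)^*$ exists on the dense subspace $E_c$.
\end{proof}

\subsection{Existence and uniqueness}

\begin{lem}\label{maximal}
For every countable family $\mathcal W$ of open subsets of $Z$ there is a module $M$ such that $O(E'_{[W]})\subseteq O(M_{[W]})$ for all modules $E'$ and all $W\in\mathcal W$.
\end{lem}
\begin{proof}
The space $\widehat A$ is second countable. So for each $W\in\mathcal W$, the union of the open sets $O(E'_{[W]})$ over all modules $E'$ is already the union over countably many of them. Let $M$ be the direct sum of the modules so selected for all $W\in\mathcal W$.
\end{proof}

\begin{proof}[Proof of theorem \ref{main existence}]
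(1) Take $U'$ as in lemma \ref{covers}(5) and a cutoff family with $\supp c_i\times_X\supp c_i\subseteq U'$. Apply lemma \ref{maximal} to the sets $W_i=\{c_i>0\}$, and put $E=M\reg$. This module is stable. For every $E'$, proposition \ref{decomposition} with $V_i=W_i$ gives an adjointable equivariant isometry $E'\to E$ supported in a proper relation contained in $U'$. So $E$ is universal. Lemma \ref{swindle} gives a unitary $E'\oplus E\to E$ supported in $U'\circ U'\subseteq U$.

(2) Apply lemma \ref{maximal} to a countable basis of $Z$. By \eqref{eq field}, its conclusion then holds for every open set $W$. So the argument of (1) applies to $M\reg$ for every $U$.

(3) Let $E,E'$ be universal. Then $L^2(\G,E')\preceq E$. By lemmas \ref{adjointable} and \ref{swindle}, there is a properly supported equivariant unitary $E'\oplus E\to E$. By symmetry there is one $E'\oplus E\to E'$. Together they give such a unitary $u:E'\to E$.

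If both modules are ample, the two initial isometries can be taken with support in any symmetric control set $U''$ contained in a proper relation. We also use $U''$ in lemma \ref{adjointable}. Then $u$ is supported in the eightfold composite of $U''$, which lies in a given control set if $U''$ is obtained by applying lemma \ref{covers}(5) three times.

Finally, let $R=\supp u$. If $T$ is supported in $\G K$ with $K$ compact, then $uTu^*$ is supported in $\G(R\circ K\circ R\inv)$, and $R\circ K\circ R\inv$ is compact. If $Tf$ and $fT$ are compact for all $f\in C_c(Z)$, the same holds for $uTu^*$ by lemma \ref{supports}(4). The same applies to $u^*$, so $uC^*_\G(E')u^*=C^*_\G(E)$.
\end{proof}

\section{Classification of stable modules}\label{sec classification}

In this section $\G$ is \'etale, with counting measures as Haar system, and $Z$ is second countable.

\subsection{Local structure and the spectrum}

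\begin{defn}
A \emph{slice} $(V,F)$ consists of a finite group $F$ acting on an open set $X_0\subseteq X$, an identification of $F\ltimes X_0$ with an open subgroupoid $\calH\subseteq\G$ with unit space $X_0$, and an $F$-invariant open set $V\subseteq\rho\inv(X_0)$, relatively compact in $Z$, such that $\gamma V\cap V=\emptyset$ for $\gamma\notin\calH$.

A \emph{subslice} of $(V,F)$ is a pair $(W,L)$, where $L$ is a subgroup of $F$ and $W\subseteq V$ is an $L$-invariant open set with $gW\cap W=\emptyset$ for $g\in F\setminus L$. It is a slice over the same $X_0$.
\end{defn}

Every point of $Z$ lies in arbitrarily small slices; see \cite[Proposition 3.2]{BP} or \cite[Proposition 5.1]{Mao1}. Given a slice $(V,F)$, we write $D=C_0(X_0)A$. The group $F$ acts on $D$, and $E_{[V]}$ is an $F$-Hilbert $D$-module for every module $E$.

For $z\in V$, the group $\G(z)$ is identified with the stabilizer $F_z$. The subslices $(W,F_z)$ containing $z$ form a neighborhood basis of $z$; we call them the \emph{subslices at $z$}. If $(z,\sigma)\in\widehat Z$, we view $\sigma$ as an irreducible representation of $D\rtimes F_z$. Then \eqref{eq spectrum} reads
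\begin{equation}\label{eq local spectrum}
(z,\sigma)\in\Sp(E)\iff\sigma\in O_{F_z}(E_{[W]})\text{ for every subslice $(W,F_z)$ at $z$}.
\end{equation}
For a subset $S\subseteq\widehat Z$, put
\[O_S(V,F)=\{\tau\in\widehat{D\rtimes F}:\sigma\le\tau\text{ for some }(z,\sigma)\in S\text{ with }z\in V\}.\]
The groupoid $\G$ acts on $\widehat Z$ by transport of structure.

\begin{defn}\label{defn admissible}
A subset $S\subseteq\widehat Z$ is \emph{admissible} if it has the following properties.
\begin{enumerate}
\item[(A1)] It is $\G$-invariant.
\item[(A2)] It is lower semicontinuous: $O_S(V,F)$ is open for every slice $(V,F)$.
\item[(A3)] It is fiberwise closed: $(z,\sigma)\in S$ whenever every neighborhood of $z$ in $Z_{\rho(z)}$ contains a point $z'$ such that $\G(z')\subseteq\G(z)$ and $(z',\sigma')\in S$ for some $\sigma'\le\sigma$.
\end{enumerate}
\end{defn}

In the representation $\sigma$, the algebra $C_0(X_0)$ acts by evaluation at $\rho(z)$. So $\sigma'\le\sigma$ forces $\rho(z')=\rho(z)$. Thus (A3) says exactly that, for $z$ in any slice $(V,F)$,
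\begin{equation}\label{eq closed}
(z,\sigma)\in S\iff\sigma\in O_S(W,F_z)\text{ for every subslice $(W,F_z)$ at $z$}.
\end{equation}

\begin{lem}\label{spectrum determines ideals}
For every module $E$ and every slice $(V,F)$, we have $O_F(E_{[V]})=O_{\Sp(E)}(V,F)$. The set $\Sp(E)$ is admissible.
\end{lem}
\begin{proof}
Fix $\tau\in\widehat{D\rtimes F}$ and put $K=E_{[V]}\otimes_\tau H_\tau$. The algebra $C_0(V/F)$ acts non-degenerately on $K^F$. So $K^F\ne0$ if and only if some orbit $Fz$ lies in the support of this representation. For a subslice $(W,F_z)$ at $z$, the space $K_{[FW]}$ is the orthogonal sum of the translates of $K_{[W]}$, whence
\[\overline{C_0(FW/F)K^F}=(K_{[FW]})^F\cong(E_{[W]}\otimes_\tau H_\tau)^{F_z}.\]
Write $\tau|_{D\rtimes F_z}=\sigma_1\oplus\dots\oplus\sigma_m$ with $\sigma_j$ irreducible. The last space is the sum of the spaces $(E_{[W]}\otimes_{\sigma_j}H_{\sigma_j})^{F_z}$, and each of these decreases with $W$. So $Fz$ lies in the support if and only if there is one $j$ with $\sigma_j\in O_{F_z}(E_{[W]})$ for all subslices at $z$.

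Such a $\sigma_j$ factors through $A_{\rho(z)}\rtimes F_z$. Indeed, the central algebra $C_0(X_0/F_z)$ acts in $\sigma_j$ by evaluation at a finite orbit $o$. If $\rho(z)\notin o$, then $\rho(W)$ misses $o$ for small $W$, and $E_{[W]}\otimes_{\sigma_j}H_{\sigma_j}=0$. Hence $o=\{\rho(z)\}$. By \eqref{eq local spectrum}, this proves the first assertion.

Property (A1) is clear from \eqref{eq spectrum}. The first assertion gives (A2), and it turns \eqref{eq local spectrum} into \eqref{eq closed}.
\end{proof}

\subsection{Comparison of modules}

\begin{proof}[Proof of theorem \ref{main classification}(1)]
If $E'\oplus E\approx E$, then $E'\lesssim E$ by restriction.

Assume $E'\lesssim E$ and let $(z,\sigma)\in\Sp(E')$. Fix a slice $(V,F)$ containing $z$. Given a subslice $(W,F_z)$ at $z$, choose another one $(W',F_z)$ with $\overline{W'}\subseteq W$. By lemmas \ref{covers}(4) and \ref{supports}(3), some equivariant isometry maps $E'_{[W']}$ into $E_{[W]}$. Therefore $\sigma\in O_{F_z}(E'_{[W']})\subseteq O_{F_z}(E_{[W]})$, and $(z,\sigma)\in\Sp(E)$.

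Now assume $\Sp(E')\subseteq\Sp(E)$. By lemmas \ref{covers}(5) and \ref{swindle}, it suffices to construct an adjointable equivariant isometry $E'\to E$ supported in a given control set $U$. Take a cutoff family $(c_i)$ subordinate to a cover by slices $V$ with $V\times_XV\subseteq U$. Let $F_i$, $X_i$ and $\calH_i=F_i\ltimes X_i$ be the data of such a slice containing $\supp c_i$. Replacing $c_i^2$ by its $F_i$-average changes neither $\phi_i$ nor $\G\supp c_i$. So we may assume that $c_i$ is $F_i$-invariant. Then $(W_i,F_i)$ is a slice, where $W_i=\{c_i>0\}$.

By lemma \ref{spectrum determines ideals}, $O_{F_i}(E'_{[W_i]})\subseteq O_{F_i}(E_{[W_i]})$. Let $k_{i,n}\in\K(E'_{[W_i]},E_{[W_i]})$ be the $F_i$-equivariant operators of lemma \ref{finite groups}(2). The column $v_i=(k_{i,n}c_i)_n:E'\to E^\infty$ is adjointable, and $v_i^*v_i=c_i^2$. For $\xi\in E'_c$ put
\[(a_i\xi)(x)=|F_i|^{-1/2}\sum_{\gamma\in\G^x}\gamma(v_i)\xi(x).\]
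As in proposition \ref{decomposition}, the summand is a compactly supported continuous section over $\G$, so $a_i\xi\in E^\infty$.

The operator $\gamma(v_i)$ is zero unless $s(\gamma)\in X_i$. In that case it depends only on the coset $\gamma\calH_i$, which has $|F_i|$ elements, and its range lies in $(E^\infty_x)_{[\gamma W_i]}$. Distinct cosets give disjoint sets $\gamma W_i$, hence orthogonal ranges. It follows that
\[\ip{a_i\xi,a_i\xi}(x)=\sum_{\gamma\in\G^x}\ip{\xi(x),\gamma(c_i^2)\xi(x)}=\ip{\xi,\phi_i\xi}(x).\]
So $a_i$ extends to an equivariant operator $E'\to E^\infty$, supported in $\G(\overline{W_i}\times_X\overline{W_i})$. On $(E^\infty)_c$ its adjoint is given by the same formula with $v_i^*$. Here the summand is again compactly supported, because $\gamma(v_i^*)g=0$ unless $\gamma W_i$ meets $\supp g$.

The column $(a_i)_i$ is an adjointable equivariant isometry $E'\to(E^\infty)^\infty\cong E$. It is supported in the closed set $\bigcup_i\G(\overline{W_i}\times_X\overline{W_i})\subseteq U$.
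\end{proof}

\subsection{Realization of admissible sets}\label{sec realization}

We first work inside one slice. The underlying Hilbert module is prescribed by lemma \ref{finite groups}. The action of $C_0(V)$ will be obtained by splitting this module along finer and finer covers.

\begin{prop}\label{local realization}
Let $S$ be admissible and $(V,F)$ be a non-empty slice. There is a separable $F$-Hilbert $D$-module $M$ with a non-degenerate, $C_0(X_0)$-linear, $F$-equivariant representation of $C_0(V)$ such that $O_L(M_{[W]})=O_S(W,L)$ for every subslice $(W,L)$.
\end{prop}
\begin{proof}
By (A2) and lemma \ref{finite groups}(1), each subslice $(W,L)$ has a stable $L$-Hilbert $D$-module $M(W,L)$ with $O_L(M(W,L))=O_S(W,L)$.

Suppose that countably many subslices $(W_j,L_j)$ of $(W,L)$ cover $W$. For $z\in W_j$ we have $F_z\subseteq L_j\subseteq L$. Restricting in two stages gives
\begin{equation}\label{eq cover}
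O_S(W,L)=\bigcup_j\{\tau:\tau'\le\tau\text{ for some }\tau'\in O_S(W_j,L_j)\}.
\end{equation}
By \eqref{eq induction} and lemma \ref{finite groups}(1), it follows that
\begin{equation}\label{eq splitting}
M(W,L)\cong\bigoplus_j\Ind_{L_j}^LM(W_j,L_j).
\end{equation}

\emph{Step 1: nested decompositions.} Fix an $F$-invariant metric inducing the topology of $V$, and put $M=M(V,F)$. We construct countable $F$-sets $Y_n$, equivariant maps $Y_{n+1}\to Y_n$, non-empty open sets $W_y\subseteq V$ and orthogonal decompositions $M=\bigoplus_{y\in Y_n}M_y$ with the following properties.
\begin{enumerate}
\item[(a)] $gW_y=W_{gy}$ and $gM_y=M_{gy}$ for $g\in F$.
\item[(b)] If $F_y$ is the stabilizer of $y$, then $(W_y,F_y)$ is a subslice and $M_y\cong M(W_y,F_y)$.
\item[(c)] If $y'$ runs through the preimages of $y\in Y_n$, then $M_y=\bigoplus M_{y'}$ and $W_y=\bigcup W_{y'}$. Each $\overline{W_{y'}}$ is a compact subset of $W_y$ of diameter at most $1/(n+1)$.
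\end{enumerate}
Let $Y_0$ be a point, with $W_y=V$. Given $Y_n$, choose one point $y$ in each orbit. Cover $W_y$ by countably many non-empty subslices $(W_j,L_j)$ of $(W_y,F_y)$ whose closures are as in (c), and split $M_y$ by \eqref{eq splitting}. The part of $Y_{n+1}$ over $Fy$ is $\bigsqcup_jF/L_j$. To $gL_j$ we attach the set $gW_j$ and the $g$-translate of the summand $M(W_j,L_j)$. Property (b) passes to translates by (A1).

\emph{Step 2: the representation.} Let $P_y$ be the projection onto $M_y$ and choose $z_y\in W_y$. Define representations of $C_0(V)$ on $M$ by
\[\pi_n(f)=\sum_{y\in Y_n}f(z_y)P_y.\]
Every $f\in C_0(V)$ is uniformly continuous. By (c), $\pi_n(f)$ therefore converges in norm to an operator $\pi(f)$ that does not depend on the points $z_y$. So $\pi$ is a representation, and it is equivariant by (a).

For open $W\subseteq V$, we claim that
\begin{equation}\label{eq span}
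M_{[W]}=\overline{\operatorname{span}}\{M_y: y\in Y_n,\ n\ge1,\ \overline{W_y}\subseteq W\}.
\end{equation}
If $\overline{W_y}\subseteq W$, any $f\in C_c(W)$ equal to $1$ on $W_y$ satisfies $\pi(f)P_y=P_y$. Conversely, if $f\in C_c(W)$ and $n$ is large, then $\overline{W_y}\subseteq W$ for all $y\in Y_n$ with $f(z_y)\ne0$. This proves the claim. The case $W=V$ shows that $\pi$ is non-degenerate.

\emph{Step 3: linearity over $C_0(X_0)$.} Let $\psi\in C_0(X_0)$ vanish on $\rho(W_y)$. Then so does $\psi'=\sum_{g\in F_y}|g\psi|^2$, which is a central multiplier of $D\rtimes F_y$. In each $\tau\in O_S(W_y,F_y)$ it acts by a scalar $\psi'(\rho(z))$ with $z\in W_y$, that is, by $0$. Hence $O_{F_y}(\overline{M_y\psi'})$ is empty. So $M_y\psi'=0$, and then $M_y\psi=0$.

Thus the action of $C_0(X_0)$ on $M_y$ factors through restriction to the closure of $\rho(W_y)$. For arbitrary $\psi\in C_0(X_0)$ and $f\in C_c(V)$ we obtain
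\[\|\pi_n((\psi\circ\rho)f)-\psi\,\pi_n(f)\|\le\sup_{y\in Y_n}\ \sup_{z\in W_y}|f(z_y)|\,|\psi(\rho(z_y))-\psi(\rho(z))|.\]
The right side tends to $0$ because $\supp f$ is compact. So $\pi$ is $C_0(X_0)$-linear.

\emph{Step 4: the sets $O_L(M_{[W]})$.} Let $(W,L)$ be a subslice. The pairs $(W_y,F_y)$ occurring in \eqref{eq span} are subslices of $(W,L)$, and they cover $W$. By \eqref{eq span}, $M_{[W]}$ is the closed span of the $L$-invariant submodules $\bigoplus_{y'\in Ly}M_{y'}\cong\Ind_{F_y}^LM_y$. The projection onto the $L$-fixed vectors of $M_{[W]}\otimes_\tau H_\tau$ is nonzero exactly when it is nonzero on one of the corresponding subspaces. So $O_L(M_{[W]})$ is the union of the sets $O_L(\Ind_{F_y}^LM_y)$. By \eqref{eq induction} and \eqref{eq cover}, this union is $O_S(W,L)$.
\end{proof}

To pass from a slice to $Z$ we use inflation \cite[Section 3.2]{Mao1}. Regard the module $M$ above as an $\calH$-Hilbert module, where $\calH=F\ltimes X_0$. Consider the compactly supported continuous sections $\xi$ of $s^*M$ over $s\inv(X_0)$ such that $\xi(\gamma h)=h\inv\xi(\gamma)$ for $h\in\calH$. Let $\G$ act by left translation, and put
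\begin{gather*}
\ip{\xi,\eta}(x)=\sum_{\gamma\calH\subseteq\G^x}\gamma\ip{\xi(\gamma),\eta(\gamma)},\\
(\xi a)(\gamma)=\xi(\gamma)\,\gamma\inv a(r(\gamma)),\qquad(f\xi)(\gamma)=\gamma\inv(f)\xi(\gamma).
\end{gather*}
The completion is a $Z,\G,A$-module $N$ with $N=N_{[\G V]}$. The set $\calH$ is clopen in $s\inv(X_0)$, and $\gamma V\cap V=\emptyset$ for $\gamma\notin\calH$. So $N_{[V]}$ is the closure of the sections supported in $\calH$. Restriction to units identifies it with $M$, compatibly with the actions of $F$ and $C_0(V)$.

\begin{proof}[Proof of theorem \ref{main classification}(2)]
By part (1), equivalent stable modules have the same spectrum. Conversely, if stable modules $E,E'$ have the same spectrum, then $E'\approx E'\oplus E\approx E$. The relation $\approx$ is transitive by lemma \ref{covers}(5). Spectra are admissible by lemma \ref{spectrum determines ideals}. It remains to realize a given admissible set $S$.

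Cover $Z$ by countably many non-empty slices $(V_i,F_i)$. Let $N_i$ be the inflation of the module that proposition \ref{local realization} provides for $(V_i,F_i)$. By \eqref{eq local spectrum} and \eqref{eq closed}, $\Sp(N_i)$ and $S$ agree over $V_i$. By invariance they agree over $\G V_i$. Put $E=\bigoplus_iN_i^\infty$.

Let $(W,L)$ be any slice. Then $(W\cap\G V_i,L)$ is a slice, and $(N_i)_{[W]}=(N_i)_{[W\cap\G V_i]}$. Lemma \ref{spectrum determines ideals} gives
\[O_L(E_{[W]})=\bigcup_iO_L\big((N_i)_{[W\cap\G V_i]}\big)=\bigcup_iO_S(W\cap\G V_i,L)=O_S(W,L).\]
By \eqref{eq local spectrum} and \eqref{eq closed} again, $\Sp(E)=S$.
\end{proof}

\section{Description of universal modules}\label{sec description}

\subsection{The largest field}

Let $Z$ be second countable. For the groupoid $X$ consisting only of units, all stabilizers are trivial. The admissible sets are then exactly the graphs of fields, and $\Sp(M)$ is the graph of $\Phi_M$. Theorem \ref{main classification}(2) therefore has the following special case.

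\begin{corr}\label{fields occur}
Every field is $\Phi_M$ for some stable $Z,X,A$-module $M$.
\end{corr}

We return to a general groupoid $\G$ with Haar system. A field is invariant if $\Phi(\sigma)=\gamma\,\Phi(\sigma\circ\gamma)$ whenever $r(\gamma)=x(\sigma)$.

\begin{proof}[Proof of theorem \ref{main description}]
(1) By corollary \ref{regular comparison}(1) and lemmas \ref{swindle} and \ref{covers}(5), two regular modules are equivalent if and only if they have the same field.

Let $\Phi$ be any field, and take $M$ as in corollary \ref{fields occur}. Complete $\Gamma_c(\G,s^*M)$ for the inner product
\[\ip{\xi,\eta}(x)=\int\gamma\ip{\xi(\gamma),\eta(\gamma)}\,d\lambda^x(\gamma),\]
and let $\G$, $A$ and $C_0(Z)$ act by the same formulas as for inflation. This gives a $Z,\G,A$-module $E$. Let $\sigma\in\widehat A$ lie over $x$, and let $f\in C_0(Z)$. Then $\sigma(\ip{f\xi,f\xi})$ is the integral of the positive, norm continuous function
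\[\gamma\mapsto(\sigma\circ\gamma)\big(\ip{\gamma\inv(f)\xi(\gamma),\gamma\inv(f)\xi(\gamma)}\big)\]
on $\G^x$. Since $\lambda^x$ has full support, it vanishes for all $\xi$ if and only if $f$ vanishes on every set $\gamma\,\Phi(\sigma\circ\gamma)$. Hence
\[\Phi_E(\sigma)=\overline{\bigcup_{\gamma\in\G^x}\gamma\,\Phi(\sigma\circ\gamma)}\supseteq\Phi(\sigma).\]
If $\Phi$ is invariant, then $\Phi_E=\Phi$.

(2) For $\Phi=\Phi_{\max}$, the last inclusion is an equality by maximality. So some module has field $\Phi_{\max}$, and this field contains the field of every module. Both statements now follow from corollary \ref{regular comparison}.

(3) Let $\Phi_E=\Phi_{\max}$. By (2) and theorem \ref{main classification}(1), a stable module is ample if and only if its spectrum is $\Sp(E\reg)$. Let $x=\rho(z)$. The finite group $\G(z)$ acts freely on $\G^x$. So for a unitary representation $K$ of $\G(z)$, the space $\ell^2(\G^x)\otimes K$ has a nonzero fixed vector if and only if $K\neq0$. By \eqref{eq spectrum}, $(z,\sigma)\in\Sp(E\reg)$ if and only if $z$ lies in the support of the representation of $C_0(Z)$ on $E\otimes_\sigma H_\sigma$. This support is the union of the sets $\Phi_{\max}(\sigma_0)$ over the finitely many irreducible summands $\sigma_0$ of $\sigma|_A$.
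\end{proof}

\begin{proof}[Proof of corollary \ref{main question}]
Take $Z=Y$, $\G=X$ and $A=C_0(X)$. By lemma \ref{finite groups}(1), the Hilbert module underlying a stable module $M$ is isomorphic to $\ell^2(\mathbb N)\otimes C_0(O)$ if and only if $\{x:\Phi_M(x)\ne\emptyset\}=O$. Any representation on $\ell^2(\mathbb N)\otimes C_0(O)$ can be made stable by taking its infinite multiple. By corollary \ref{fields occur}, a representation exists if and only if some field $\Phi$ is non-empty exactly on $O$. Given $\Phi$, take $S=\bigcup_x\Phi(x)$. Given $S$, take $\Phi(x)=\overline{S\cap Y_x}$. In both cases $\rho(S\cap W)=\{x:\Phi(x)\cap W\ne\emptyset\}$ for open $W\subseteq Y$, which proves the criterion.

Now let $\rho$ be the natural surjection from $Y=[0,1]\sqcup[1,2]$ to $X=[0,2]$. Then $\inter\overline{\rho(Y)}=X$. If $\rho|_S$ is open, the part of $S$ in either interval has open image in $X$, and this image cannot contain $1$. So $\rho(S)\ne X$.
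\end{proof}

\begin{ex}
Let $\rho:\{0,1\}^{\mathbb N}\to[0,1]$ be given by binary expansion. A preimage of a dyadic rational $d\in(0,1)$ has a neighborhood whose image lies on one side of $d$. So if $\rho|_S$ is open, the open set $\rho(S)$ contains no such $d$, and $S$ is empty. Thus $\rho$ is a surjection of compact metric spaces for which the only module with coefficients in $C([0,1])$ is zero.
\end{ex}

\subsection{Necessity of the hypotheses}

The definitions of modules and universal modules, as well as lemma \ref{supports}, need no countability assumption. The first two examples show that the existence theorem needs each of the three.

\begin{ex}[The space is not $\sigma$-compact]\label{ex space}
Let $\G=X=\mathbb N\cup\{\infty\}$ and $A=C(X)$. Choose uncountably many infinite sets $N_\alpha\subseteq\mathbb N$ with pairwise finite intersections. Let $Z$ be the disjoint union of the compact sets $Z_\alpha=N_\alpha\cup\{\infty\}$, with the inclusions as anchor map. It is a metrizable, locally compact, proper $\G$-space.

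Let $E$ be a module. It is separable, so $E_{[Z_\alpha]}=0$ for some $\alpha$. Let $E'=c_0(N_\alpha)$, with $C_0(Z)$ acting through restriction to $Z_\alpha$. By lemma \ref{supports}(3), a properly supported isometry would map $E'$ into $E_{[Z_{\beta_1}]}\oplus\dots\oplus E_{[Z_{\beta_k}]}$ for finitely many $\beta_j\ne\alpha$. At a point of $N_\alpha\setminus\bigcup_jN_{\beta_j}$, the fiber of this sum is zero and that of $E'$ is not. So $E$ is not universal.
\end{ex}

\begin{ex}[The algebra or the groupoid is too large]\label{ex other}
Let $Z$ be a point and $\Lambda$ be uncountable. If $\G$ is trivial and $A=c_0(\Lambda)$, every module lives over a countable subset of $\Lambda$. If $\G$ is the compact group $(\mathbb Z/2)^\Lambda$ and $A=\mathbb C$, every module contains only countably many characters. In neither case is there a universal module.
\end{ex}

The last example shows that, outside the \'etale case, no invariant computed from the individual fibers can classify stable modules. This is so even if all properly supported isometries are allowed.

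\begin{ex}[The groupoid is not \'etale]\label{ex nonetale}
Let $X=\{1,2,\dots\}\cup\{\infty\}$ and $A=C(X)$. Put $G_n=\frac1n\mathbb Z\rtimes\{\pm1\}$ and $G_\infty=\mathbb R\rtimes\{\pm1\}$. Let $\G\subseteq X\times G_\infty$ be the closed bundle of groups with these fibers. By convergence of Riemann sums, $\frac1n$ times counting measure on $G_n$ and Lebesgue measure on $G_\infty$ form a Haar system. The groupoid acts properly on $Z=X\times\mathbb R$ by isometries of the fibers.

For $t\in\{0,\frac12\}$, consider the invariant measures $\frac1n\sum_{k\in\mathbb Z}\delta_{(k+t)/n}$ on $Z_n$ and Lebesgue measure on $Z_\infty$. They form a continuous family, so the completion of $C_c(Z)$ is a module $H^t$. Let $H^t_\circ=\overline{H^tC_0(X\setminus\{\infty\})}$, and put
\[E'=(H^0\oplus H^{1/2}_\circ)^\infty,\qquad E=(H^0_\circ\oplus H^{1/2})^\infty.\]
For every $x\in X$, the fibers $E'_x$ and $E_x$ are isomorphic covariant representations of $(C_0(\mathbb R),G_x)$. We claim that nevertheless $E'\not\preceq E$.

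Otherwise there is a properly supported equivariant isometry $T:H^0\to E$. Fix $n<\infty$ and put $v=T_n\delta_0$. This is a finitely supported function $\frac1{2n}\mathbb Z\to\ell^2(\mathbb N)$. It is even, and it is orthogonal to its translates by nonzero elements of $\frac1n\mathbb Z$. Let $m$ be the largest point of its support, and suppose $m>0$. Then $2m\in\frac1n\mathbb Z$, and the supports of $v$ and of its translate by $2m$ meet only in $m$. Their inner product is
\[\tfrac1n\ip{v(m),v(-m)}=\tfrac1n\|v(m)\|^2\ne0,\]
which is impossible. So $v$ is supported at $0$.

By equivariance, the component of $T$ in $(H^{1/2})^\infty$ vanishes at every finite $n$. Inner products are continuous functions on $X$, so it also vanishes at $\infty$. The other component takes values in a module whose fiber at $\infty$ is zero. Hence $T_\infty=0$, although $H^0_\infty=L^2(\mathbb R)$. This contradiction proves the claim.
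\end{ex}

\end{document}
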